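\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the focusing energy-critical NLS]{A short proof of spacetime bounds for the focusing energy-critical NLS in dimensions five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Killip and Visan that solutions of $iu_t+\Delta u=-|u|^{\frac4{d-2}}u$ in dimensions $d\geq5$ obey uniform spacetime bounds as long as their kinetic energy stays below that of the ground state. The induction on kinetic energy is carried out over approximate solutions, so it needs neither a profile decomposition nor a stability theorem. The minimal counterexample is shown to have finite mass by two linear estimates for $u(x+h)-u(x)$ that are uniform in $h$. A single virial identity then excludes it.
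\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the focusing energy-critical nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+\Delta u=F(u),\qquad F(u):=-|u|^pu,\qquad p:=\tfrac4{d-2},
\end{equation}
on $\R^d$, where $d\geq5$ throughout. We write $2^*:=\frac{2d}{d-2}$ and $2_*:=\frac{2d}{d+2}$. The maps
\[
u(t,x)\mapsto\lambda^{-\frac{d-2}2}u\bigl(\lambda^{-2}t,\lambda^{-1}(x-y)\bigr),\qquad \lambda>0,\ y\in\R^d,
\]
preserve the equation and the kinetic energy $\|\nabla u\|_2^2$. We call them \emph{symmetries}, and let them act on functions of $x$ alone by setting $t=0$.

\begin{definition}[Solution]
Let $I$ be an interval. A \emph{solution} on $I$ is a function $u\in C(I;\dot H^1(\R^d))$ that belongs to $L^{2(d+2)/(d-2)}_{t,x}$ on compact subintervals and satisfies
\begin{equation}\label{duhamel}
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds\qquad(t,t_0\in I)
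\end{equation}
with $G=F(u)$.
\end{definition}

The ground state $W(x):=\bigl(1+\frac{|x|^2}{d(d-2)}\bigr)^{-\frac{d-2}2}$ is a time-independent solution, so it obeys no global spacetime bound. Killip and Visan proved that its kinetic energy is the exact threshold \cite[Theorem~1.7]{KV}. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Spacetime bounds]\label{T:main}
Let $d\geq5$. For each $E_*<\|\nabla W\|_2$ there is a finite $C(E_*)$ such that every solution $u:I\times\R^d\to\C$ of \eqref{nls} with $\sup_{t\in I}\|\nabla u(t)\|_2\leq E_*$ satisfies
\[
\int_I\int_{\R^d}|u(t,x)|^{\frac{2(d+2)}{d-2}}\,dx\,dt\leq C(E_*).
\]
\end{theorem}

Global existence and scattering for such solutions follow from the local theory of Cazenave and Weissler \cite{CW}, as explained in \cite{KV}.

The defocusing equation was treated by Bourgain \cite{Bourgain} and Tao \cite{TaoRadial} for radial data, and in \cite{CKSTT,RV,Visan} for general data. For the focusing equation, Kenig and Merle \cite{KM} settled the radial case in dimensions three, four, and five. After \cite{KV}, Dodson \cite{Dodson4} removed the radial assumption in dimension four. Dimension three is the subject of recent preprints by Su and Zhao \cite{SZ} and by Chung and Han \cite{CH}. These later works start from the same kind of reduction as \cite{KM,KV} and add further machinery to cope with infinite mass. For $d\geq5$, the simplest earlier proof known to us is that of \cite{KV}; see also the lecture notes \cite{Clay}.

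Apart from textbook facts, we quote four results: the sharp Sobolev inequality, the description of the loss of compactness in Sobolev embedding, the Strichartz inequality, and local smoothing. They are stated in Section~\ref{S:lemmas}. No result about the nonlinear equation is assumed.

\subsection{Outline of the proof of Theorem~\ref{T:main}}
We follow the compactness and rigidity scheme of Kenig and Merle. The rigidity argument uses only the following property of a counterexample.

\begin{definition}[Localized solution]
A solution $u\in L^\infty(\R;\dot H^1)$ is \emph{localized} if there are a function $\omega(R)$, tending to zero as $R\to\infty$, and points $y(t,R)\in\R^d$ such that
\begin{equation}\label{loc}
\int_{|x-y(t,R)|>R}\bigl(|\nabla u(t,x)|^2+|u(t,x)|^{2^*}\bigr)\,dx\leq\omega(R)\qquad(t\in\R,\ R>0).
\end{equation}
\end{definition}

Theorem~\ref{T:main} is an immediate consequence of the next three statements.

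\begin{theorem}[Reduction to a localized solution]\label{T:reduct}
If Theorem~\ref{T:main} is false, then there is a nonzero localized solution with $\sup_t\|\nabla u(t)\|_2<\|\nabla W\|_2$.
\end{theorem}

\begin{theorem}[Finite mass]\label{T:mass}
Every localized solution belongs to $L^\infty_tL^2_x$. Moreover, \eqref{loc} remains true, with new $\omega$ and $y$, when $|u|^2$ is added to the integrand.
\end{theorem}

\begin{theorem}[No soliton]\label{T:soliton}
A localized solution with $\sup_t\|\nabla u(t)\|_2<\|\nabla W\|_2$ vanishes identically.
\end{theorem}

Theorem~\ref{T:reduct} is proved in Sections~\ref{S:reduct} and~\ref{S:enemy}. The usual construction of a minimal counterexample \cite{Keraani2,KM,KV} combines Keraani's profile decomposition \cite{Keraani1} with a stability theorem, which in high dimensions is itself a substantial result \cite{TV}. We remove one bubble only, as in Bourgain's induction on energy \cite{Bourgain}. What remains solves the equation up to a small error. We allow such errors in the inductive hypothesis, so there is no need to correct the remainder to a true solution. One inequality for the time scale of the solution then replaces the classification of counterexamples into three scenarios in \cite{KTV,KV}.

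Theorem~\ref{T:mass} is proved in Section~\ref{S:mass}. We keep the two stages of \cite{KV}: first decay in a Lebesgue space, then the double Duhamel argument of \cite{CKSTT,TaoAttractor}. However, we apply both to the difference $w=u(\cdot+h)-u$. This function has finite mass from the outset and solves a linear equation with a potential. Each stage therefore becomes a one-step absorption, with a bound independent of $h$, and $u$ is recovered by sending $h$ to infinity. This replaces the frequency recurrence, the discrete Gronwall inequality, the fractional chain rule, and the iteration in \cite[\S6]{KV}.

Theorem~\ref{T:soliton} is proved in Section~\ref{S:soliton} with an interaction virial identity. Such identities come from \cite{CKSTT04,PV}, and their combination with a Galilei boost in focusing problems is due to Dodson \cite{DodsonMass,Dodson4}; see also \cite{DM}. Once Theorem~\ref{T:mass} is known, the crudest truncation suffices. We need not show that the momentum vanishes, control the motion of the center, or treat frequency cascades separately.

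The two devices that we have not seen elsewhere are the induction over approximate solutions and the use of differences with $|h|\to\infty$. Other borrowed ideas are credited where they occur.

\section{Notation and useful lemmas}\label{S:lemmas}

\subsection{Some notation}
Implicit constants in $\lesssim$ may depend on $d$, and on anything shown in a subscript. We realize $\dot H^1$ as $\{f\in L^{2^*}:\nabla f\in L^2\}$ and put $\delta_hf:=f(\cdot+h)-f$. Thus $\|\delta_hf\|_2\leq|h|\|\nabla f\|_2$. For $1<q<\infty$, the weak Lebesgue space $L^{q,\infty}$ is normed by
\[
\|f\|_{q,\infty}:=\sup_{0<|\Omega|<\infty}|\Omega|^{\frac1q-1}\int_\Omega|f|.
\]
We fix a smooth, radially nonincreasing $\chi$ that equals $1$ for $|x|\leq1$ and $0$ for $|x|\geq2$.

On a slab $I\times\R^d$ we use the spaces
\[
X:=L_{t,x}^{\frac{2(d+2)}{d-2}},\qquad Y:=L_t^{\frac{2(d+2)}{d-2}}L_x^{\frac{2d(d+2)}{d^2+4}},
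\]
and the norms $\|u\|_Z:=\|\nabla u\|_Y$ and $\|G\|_N:=\|\nabla G\|_{L^2_tL^{2_*}_x}$. Sobolev embedding gives $Z\subset X$ and $N\subset L^2_{t,x}$. H\"older's inequality gives
\begin{equation}\label{holder}
\|fg\|_{L^2_tL^{2_*}_x}\leq\|f\|_{L^{(d+2)/2}_{t,x}}\|g\|_Y,\qquad \bigl\||u|^p\bigr\|_{L^{(d+2)/2}_{t,x}}=\|u\|_X^p,
\end{equation}
and
\begin{equation}\label{nonlinear}
\|F(u)\|_N\lesssim\|u\|_Z^{1+p},\qquad \|F(u)\|_N\lesssim\|u\|^p_{L^\infty_tL^{2^*}_x}\|\nabla u\|_{L^2_tL^{2^*}_x}.
\end{equation}

\subsection{Sobolev embedding}
The sharp inequality of Aubin and Talenti \cite{Aubin,Talenti} reads
\begin{equation}\label{sobolev}
\|f\|_{2^*}^{2^*}\leq\Bigl(\frac{\|\nabla f\|_2}{\|\nabla W\|_2}\Bigr)^p\|\nabla f\|_2^2 .
\end{equation}

\begin{lemma}[Existence of a bubble, \cite{Gerard,Solimini}]\label{L:bubble}
If $f_n$ is bounded in $\dot H^1$ and $\|f_n\|_{2^*}\not\to0$, then there are symmetries $g_n$ such that a subsequence of $g_nf_n$ has a nonzero weak limit in $\dot H^1$.
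\end{lemma}

\subsection{Linear estimates}
Interpolating between the kernel bound and Plancherel's theorem gives the dispersive estimate
\begin{equation}\label{dispersive}
\|e^{z\Delta}f\|_{b'}\lesssim|z|^{-d(\frac1b-\frac12)}\|f\|_b\qquad(1\leq b\leq2,\ \Re z\geq0,\ z\neq0).
\end{equation}
The Strichartz inequality of Keel and Tao \cite{KT} says that if $u$ is given by \eqref{duhamel}, then
\begin{equation}\label{strichartz}
\|u\|_{C_tL^2_x}+\|u\|_{L^2_tL^{2^*}_x}+\|u\|_Y\lesssim\|u(t_0)\|_2+\|G\|_{L^2_tL^{2_*}_x}.
\end{equation}
We usually apply it to $\nabla u$.

Local smoothing \cite{CS,Sjolin,Vega} is the bound $\|e^{it\Delta}f\|_{L^2(Q)}\lesssim_Q\|f\|_{H^{-1/2}}$ for compact $Q\subset\R\times\R^d$. It implies that
\begin{equation}\label{smoothing}
f_n\wto0\text{ in }L^2(\R^d)\quad\Longrightarrow\quad e^{it\Delta}f_n\to0\text{ in }L^2_\loc(\R\times\R^d).
\end{equation}
Indeed, frequencies $|\xi|>\Lambda$ contribute $O(\Lambda^{-1/2})$, and the rest tends to zero pointwise and boundedly.

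The next lemma is an analogue of an estimate of Meyer and Yamazaki for the heat and Stokes flows \cite{Meyer,Yamazaki}. It belongs to the family of non-admissible Strichartz estimates studied in \cite{BCL,Foschi,Vilela}. The case we need has a short direct proof.

\begin{lemma}[A weak-type estimate]\label{L:weak}
Let $q\in(2,2^*)$ be sufficiently close to $2^*$ and let $\frac1r=\frac1q+\frac2d$. If $|\psi|\leq1_\Omega$ with $|\Omega|<\infty$, then
\[
\int_0^\infty\!\!\int_{\R^d}|G(t,x)|\,|e^{it\Delta}\psi(x)|\,dx\,dt\lesssim_q|\Omega|^{1-\frac1q}\sup_t\|G(t)\|_{r,\infty}.
\]
\end{lemma}

\begin{proof}
The two sides scale alike, so we may take $|\Omega|=1$. We claim that
\begin{equation}\label{L1}
\int_0^\infty\|e^{it\Delta}\psi\|_b\,dt\lesssim_b1\qquad\text{for }2^*<b<\tfrac d{d-1}2^*.
\end{equation}
For $t\geq1$ this follows from \eqref{dispersive}, since $d(\frac12-\frac1b)>1$. For $t\leq1$, put $\theta=2^*/b$ and interpolate between $L^{2^*}$ and $L^\infty$:
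\[
\|e^{it\Delta}\psi\|_b\lesssim\|e^{it\Delta}\psi\|_{2^*}^\theta\;t^{-\frac d2(1-\theta)}.
\]
Both factors lie in $L^2_t(0,1)$, the first by \eqref{strichartz} and the second because $d(1-\theta)<1$. This proves \eqref{L1}.

As $q\uparrow2^*$ we have $r'\downarrow2^*$. Hence we can choose $b_1<r'<b_2$ in the range of \eqref{L1}. The lemma follows from the embedding $L^{r,\infty}\subset L^{b_1'}+L^{b_2'}$ and H\"older's inequality.
\end{proof}

\subsection{Approximate solutions}

\begin{definition}
An \emph{approximate solution} on a compact interval $I$ is a function $u\in C(I;\dot H^1)$ that obeys \eqref{duhamel} for some $G\in N(I)$. Its \emph{error} is
\[
e_I(u):=\|G-F(u)\|_{N(I)}.
\]
\end{definition}

The error is finite by \eqref{strichartz} and \eqref{nonlinear}. Both the error and the $Z$-norm are invariant under symmetries.

A solution $u$ is an approximate solution, with error zero, on every compact subinterval. To see this, note that $\delta_hu\in C_tH^1_x\subset Y$ there. By \eqref{strichartz} and \eqref{holder},
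\[
\|\delta_hu\|_Y\lesssim|h|\|\nabla u(t_0)\|_2+\|u\|_X^p\|\delta_hu\|_Y.
\]
On short intervals the last term can be absorbed. Letting $h\to0$ gives $u\in Z$, and so $F(u)\in N$.

\begin{lemma}[Small data]\label{L:small}
There is $\eta=\eta(d)>0$ such that the following hold for every approximate solution $u$ on $I$ with $e_I(u)\leq\eta$ and every $t_0\in I$.
\begin{enumerate}
\item[(a)] If $\alpha:=\|e^{i(t-t_0)\Delta}u(t_0)\|_{Z(I)}\leq\eta$, then $\|u\|_{Z(I)}\lesssim\alpha+e_I(u)$.
\item[(b)] $\min\{1,\|\nabla u(t_0)\|_2\}\lesssim\|\nabla u(t_1)\|_2+e_I(u)$ for all $t_1\in I$.
\item[(c)] If $\sup_{t\in I}\|u(t)\|_{2^*}\leq\eta$, then $\|u\|_{Z(I)}\lesssim\|\nabla u(t_0)\|_2+e_I(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{strichartz} and \eqref{nonlinear}, $\|u\|_Z\lesssim\alpha+e_I(u)+\|u\|_Z^{1+p}$ on every subinterval containing $t_0$. A continuity argument gives (a). In (b) we may assume that the right side, call it $\beta$, is small. Then (a), applied at $t_1$, gives $\|u\|_Z\lesssim\beta$, and \eqref{strichartz} gives $\|\nabla u(t_0)\|_2\lesssim\beta$. For (c), insert the second bound of \eqref{nonlinear} in \eqref{strichartz} and absorb.
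\end{proof}

\subsection{Conservation laws}
For a solution $u$, let
\[
\rho:=|u|^2,\qquad j:=\Im(\bar u\nabla u),\qquad \mathbf T_{kl}:=2\Re(\partial_k\bar u\,\partial_lu)-\tfrac2d\delta_{kl}|u|^{2^*}.
\]
With repeated indices summed, we have, in the sense of distributions,
\begin{equation}\label{laws}
\partial_t\rho=-2\partial_kj_k,\qquad\partial_tj_k=-\partial_l\mathbf T_{kl}+\tfrac12\partial_k\Delta\rho.
\end{equation}
The usual computation is justified by mollifying the equation in $x$. The nonlinear terms $\bar uF(u)$, $\bar u\nabla F(u)$, and $\overline{F(u)}\nabla u$ pass to the limit in $L^1_{t,x}$ on compact time intervals, because $u\in C_t\dot H^1_x$ and $F(u)\in N\cap C_tL^{2_*}_x$.

The first identity gives $\bigl|\partial_t\|\varphi u\|_2^2\bigr|\leq4\|\nabla\varphi\|_\infty\|\varphi u\|_2\|\nabla u\|_2$ for real cutoffs $\varphi$. Therefore $m_R(f):=\sup_y\|\chi(\frac{\cdot-y}R)f\|_2$ obeys the local mass estimate (cf.\ \cite{Bourgain,TaoRadial})
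\begin{equation}\label{localmass}
|m_R(u(t))-m_R(u(s))|\lesssim\frac{|t-s|}R\,\|\nabla u\|_{L^\infty_tL^2_x}.
\end{equation}
Letting $R\to\infty$ shows that the mass $\|u(t)\|_2^2$ is conserved whenever it is finite.

\section{Reduction to a compact set}\label{S:reduct}

An \emph{asymptotic solution} is a sequence of approximate solutions $u_n$ on compact intervals $I_n$ with $e_{I_n}(u_n)\to0$. Its \emph{level} is $\limsup_n\sup_{t\in I_n}\|\nabla u_n(t)\|_2^2$.

\subsection{Removing a bubble}
The following lemma is in the spirit of Brezis and Lieb \cite{BL}. The use of local smoothing for the cross terms goes back to Keraani \cite{Keraani1}.

\begin{lemma}[Splitting]\label{L:split}
Let $u_n$ be an asymptotic solution on intervals $J_n\ni0$. Suppose that $\sup_n\|u_n\|_{Z(J_n)}<\infty$ and that $u_n(0)\wto\phi$ in $\dot H^1$. Then there is $v\in C(\R;\dot H^1)\cap Z(\R)$ with $v(0)=\phi$ such that, along a subsequence,
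\begin{enumerate}
\item[(i)] both $v$ and $w_n:=u_n-v$ are asymptotic solutions on $J_n$;
\item[(ii)] $\sup_{t\in J_n}|\langle\nabla w_n(t),\nabla v(t)\rangle|\to0$;
\item[(iii)] on any interval contained in $J_n$ for all large $n$, the function $v$ is a solution and $u_n(t)\wto v(t)$ in $\dot H^1$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_n$ be the forcing term of $u_n$, extended by zero outside $J_n$, and extend $u_n$ to $\R$ by \eqref{duhamel}. By \eqref{nonlinear}, $G_n$ is bounded in $N(\R)$. Passing to a subsequence, we may assume that $G_n\wto G$ in $N(\R)$ and that $1_{J_n}\to1_J$ almost everywhere for some interval $J$. Define $v$ by \eqref{duhamel} with forcing $G$ and $v(0)=\phi$. Then $v$ and $w_n$ are bounded in $L^\infty_t\dot H^1_x\cap Z$.

\emph{Weak convergence.} For $\psi\in\dot H^1$,
\[
\langle\nabla w_n(t),\nabla e^{it\Delta}\psi\rangle=\langle\nabla w_n(0),\nabla\psi\rangle-i\int_0^t\bigl\langle\nabla(G_n-G)(s),\nabla e^{is\Delta}\psi\bigr\rangle\,ds.
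\]
Let $t$ range over $\R$ and $\psi$ over a precompact set. By \eqref{strichartz}, the functions $1_{[0,t]}(s)\nabla e^{is\Delta}\psi$ then form a precompact subset of $L^2_sL^{2^*}_x$. So the right side tends to zero uniformly in $t$ and $\psi$. In particular, $w_n(t)\wto0$ for each $t$. The curve $e^{-it\Delta}v(t)$ is continuous in $\dot H^1$ and has limits at $\pm\infty$, again by \eqref{strichartz}. We may thus take $\psi=e^{-it\Delta}v(t)$, which gives (ii).

\emph{Local strong convergence.} By Rellich's theorem at each time and bounded convergence, $w_n\to0$ in $L^c_\loc(\R\times\R^d)$ for $c<2^*$. Next, cut $\R$ into intervals $[t_k,t_{k+1})$ of length $\eps$, and let $\tilde w_n(t):=e^{i(t-t_k)\Delta}w_n(t_k)$ on each. By \eqref{strichartz},
\[
\|\nabla(w_n-\tilde w_n)\|_{L^2_{t,x}}^2\lesssim\eps\sum_k\|G_n-G\|^2_{N([t_k,t_{k+1}])}=\eps\|G_n-G\|_{N(\R)}^2,
\]
while $\nabla\tilde w_n\to0$ in $L^2_\loc$ by \eqref{smoothing}. As $\eps$ is arbitrary and $2p<2^*$, we conclude that
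\begin{equation}\label{localconv}
|w_n|^p\to0\quad\text{and}\quad\nabla w_n\to0\qquad\text{in }L^2_\loc(\R\times\R^d).
\end{equation}

\emph{The errors.} Since $p+1<2^*$, we have $F(u_n)\to F(v)$ in $L^1_\loc$, and so $G=1_JF(v)$. This proves (iii), and it shows that $e_{J_n}(v)=\|F(v)\|_{N(J_n\setminus J)}\to0$. To finish (i) we need
\begin{equation}\label{BL}
\|F(v+w_n)-F(v)-F(w_n)\|_{N(\R)}\to0.
\end{equation}
The real derivative $F'$ is continuous and homogeneous of degree $p$. Hence, for every $\eps>0$, we have $|F'(a+b)-F'(a)|\leq\eps|a|^p+C_\eps|b|^p$. The gradient of the function in \eqref{BL} is therefore bounded pointwise by
\[
\eps\bigl(|v|^p|\nabla v|+|w_n|^p|\nabla w_n|\bigr)+C_\eps\bigl(|w_n|^p|\nabla v|+|v|^p|\nabla w_n|\bigr).
\]
By \eqref{holder}, the first term is $O(\eps)$ in $L^2_tL^{2_*}_x$. In the second, \eqref{holder} and density allow us to replace $|\nabla v|$ and $|v|^p$ by bounded functions of compact support. It then tends to zero by \eqref{localconv}, because $2_*<2$.
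\end{proof}

\subsection{The Palais--Smale condition}
Let $L(E)$ be the supremum of the quantity $\limsup_n\|u_n\|_{Z(I_n)}$ over all asymptotic solutions of level at most $E$, and put
\[
E_c:=\inf\{E:L(E)=\infty\}.
\]
For the rest of this section and the next, assume that Theorem~\ref{T:main} is false. Since $Z\subset X$, this forces $E_c<\|\nabla W\|_2^2$.

We call an asymptotic solution \emph{critical} if its level is at most $E_c$, each $I_n$ contains $0$, and
\[
\|u_n\|_{Z(I_n\cap[0,\infty))}\to\infty,\qquad\|u_n\|_{Z(I_n\cap(-\infty,0])}\to\infty.
\]
Critical sequences exist. As $L(E_c+\frac1n)=\infty$, there is an approximate solution $u_n$ with error at most $\frac1n$, kinetic energy at most $E_c+\frac2n$, and $Z$-norm at least $n$. Translate it in time so that its norms on the two sides of $0$ agree.

\begin{lemma}[Weak limits are strong]\label{L:strong}
If $u_n$ is critical and $u_n(0)\wto\phi\neq0$, then $u_n(0)\to\phi$ in $\dot H^1$.
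\end{lemma}

\begin{proof}
If not, then along a subsequence both $\|\nabla\phi\|_2$ and $\|\nabla(u_n(0)-\phi)\|_2$ exceed some $c>0$. Given $K>0$, choose $J_n=[0,T_n]\subset I_n$ with $\|u_n\|_{Z(J_n)}=K$, and apply Lemma~\ref{L:split}. By (i) and Lemma~\ref{L:small}(b), there is $\delta>0$, depending on $c$ but not on $K$, such that for large $n$,
\[
\|\nabla v(t)\|_2^2\geq\delta\quad\text{and}\quad\|\nabla w_n(t)\|_2^2\geq\delta\qquad(t\in J_n).
\]
By (ii), $\|\nabla u_n\|_2^2=\|\nabla v\|_2^2+\|\nabla w_n\|_2^2+o(1)$ uniformly on $J_n$. Thus $v$ and $w_n$ are asymptotic solutions of level at most $E_c-\delta$. The triangle inequality gives $K\leq2L(E_c-\delta)<\infty$, which is false for large $K$.
\end{proof}

\begin{proposition}[Palais--Smale condition]\label{P:PS}
If $u_n$ is critical, then there are symmetries $g_n$ such that a subsequence of $g_nu_n(0)$ converges in $\dot H^1$.
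\end{proposition}

\begin{proof}
By Lemmas~\ref{L:bubble} and~\ref{L:strong}, it suffices to rule out $\|u_n(0)\|_{2^*}\to0$. Suppose this happens. By Lemma~\ref{L:small}(c), for large $n$ there is a first time $s_n>0$ at which $\|u_n(s_n)\|_{2^*}=\eta$, and $\|u_n\|_{Z([0,s_n])}$ is bounded. So $u_n(\cdot+s_n)$ is also critical. Apply to it the symmetries from Lemma~\ref{L:bubble}. We obtain a critical sequence, still called $u_n$, and times $T_n\to T\in[0,\infty]$ such that
\[
u_n(0)\wto\phi\neq0,\qquad\|u_n(-T_n)\|_{2^*}\to0,\qquad\sup_n\|u_n\|_{Z([-T_n,0])}<\infty.
\]
Let $v$ be given by Lemma~\ref{L:split} with $J_n=[-T_n,0]$. By (i) and Lemma~\ref{L:small}(b), $\|\nabla v(t)\|_2$ is bounded below on $J_n$, uniformly for large $n$.

If $T<\infty$, then $v(-T_n)$ converges strongly and $u_n(-T_n)\wto0$. Now (ii) gives $\|\nabla v(-T_n)\|_2\to0$, a contradiction.

If $T=\infty$, then $v$ is a solution on $(-\infty,0]$ with finite $Z$-norm. By \eqref{strichartz} and \eqref{nonlinear}, we can fix $t_0<0$ so that $\|e^{i(t-t_0)\Delta}v(t_0)\|_{Z((-\infty,t_0])}<\eta$. The sequence $u_n(\cdot+t_0)$ is critical, so $u_n(t_0)\to v(t_0)$ strongly by (iii) and Lemma~\ref{L:strong}. Lemma~\ref{L:small}(a) then bounds $u_n$ in $Z(I_n\cap(-\infty,t_0])$. This contradicts criticality.
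\end{proof}

Let $\K$ be the set of all strong limits of $u_n(0)$, as $u_n$ ranges over critical sequences. It is nonempty and invariant under symmetries, and its elements have kinetic energy at most $E_c$. Given $\phi_n\in\K$, a diagonal choice yields a critical sequence with $u_n(0)-\phi_n\to0$. So Proposition~\ref{P:PS} and Lemma~\ref{L:strong} give the following.
\begin{enumerate}
\item[(K1)] Every sequence in $\K$ has a subsequence that converges, after applying symmetries, to an element of $\K$.
\item[(K2)] If $\phi_n\in\K$ and $\phi_n\wto\phi\neq0$, then $\phi_n\to\phi$ and $\phi\in\K$.
\end{enumerate}

\section{The enemy}\label{S:enemy}

In this section we prove Theorem~\ref{T:reduct}. Every $\phi\in\K$ has $\|e^{it\Delta}\phi\|_{Z(\R)}\geq\eta$, for otherwise Lemma~\ref{L:small}(a) would bound a critical sequence. We can thus define its \emph{time scale} $\tau(\phi)\in(0,\infty)$ by
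\[
\|e^{it\Delta}\phi\|_{Z([-\tau(\phi),\tau(\phi)])}=\tfrac12\eta.
\]
The norm on the left is continuous in $\phi$ and strictly increasing in the length of the interval, so $\tau$ is continuous on $\K$. Dilation by $\lambda$ multiplies $\tau$ by $\lambda^2$. It follows that $\K_1:=\{\phi\in\K:\tau(\phi)=1\}$ is compact modulo translations: for a sequence in $\K_1$, the dilation parameters in (K1) converge in $(0,\infty)$.

\begin{lemma}[Invariance]\label{L:invariance}
Each $\phi\in\K$ is the value at $t=0$ of a solution on $J=[-\tau(\phi),\tau(\phi)]$ that takes values in $\K$.
\end{lemma}

\begin{proof}
Take a critical sequence with $u_n(0)\to\phi$. By Lemma~\ref{L:small}(a), it is bounded in $Z(I_n\cap J)$. Hence $J\subset I_n$ for large $n$, and $u_n(\cdot+t)$ is critical for each $t\in J$. Lemma~\ref{L:split} yields a solution $v$ on $J$ with $u_n(t)\wto v(t)$. We have $v(t)\neq0$ by Lemma~\ref{L:small}(b), and so $v(t)\in\K$ by Lemma~\ref{L:strong}.
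\end{proof}

The next lemma is a quantitative form of the argument by which Kenig and Merle \cite{KM} exclude finite-time blowup.

\begin{lemma}[Slow variation]\label{L:slow}
For every $\eps>0$ there is $C_\eps$ such that, for any solution $u$ with values in $\K$, the function $\tau(t):=\tau(u(t))$ obeys
\begin{equation}\label{slow}
\tau(t)\leq\max\bigl\{C_\eps\tau(s),\,\eps|t-s|\bigr\}\qquad\text{for all }s,t.
\end{equation}
\end{lemma}

\begin{proof}
Each $m_R$ is a translation-invariant norm on $\dot H^1$, it increases with $R$, and $m_R(f)\lesssim R\|\nabla f\|_2$. By density of $C_c^\infty$, we have $m_R(f)/R\to0$ as $R\to\infty$. By compactness, this limit is uniform on $\K_1$, and $c:=\inf_{\K_1}m_1>0$. Write $\lambda(t)=\tau(t)^{1/2}$. Rescaling, we find for each $\delta>0$ a constant $\Lambda_\delta$ such that
\[
m_R(u(t))\geq c\lambda(t)\ \text{ if }R\geq\lambda(t),\qquad m_R(u(s))\leq\delta R\ \text{ if }R\geq\Lambda_\delta\lambda(s).
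\]
Take $\delta\leq c/2$ and $R=c\lambda(t)/(2\delta)$. If $R<\Lambda_\delta\lambda(s)$, then $\tau(t)\leq\Lambda_\delta^2\tau(s)$. Otherwise \eqref{localmass} gives $c\lambda(t)\leq\delta R+C|t-s|/R$, that is, $\tau(t)\leq4Cc^{-2}\delta|t-s|$. Now choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reduct}]
Start from any element of $\K$ at $t_0=0$, and apply Lemma~\ref{L:invariance} at the successive times $t_{k+1}=t_k+\tau(t_k)$. If $t_k\to T<\infty$, then $\tau(t_k)\to0$. This contradicts \eqref{slow} with $t=0$, $s=t_k$, and $\eps<\tau(0)/T$. The same holds for negative times, so we obtain a global solution $u$ with values in $\K$.

By \eqref{slow}, $\tau(t)=o(|t|)$ as $|t|\to\infty$. Hence $\tau(t)-|t|/n$ attains its maximum at some time $s_n$, and
\[
\tau(t)\leq\tau(s_n)+|t-s_n|/n\qquad(t\in\R).
\]
Move $s_n$ to the origin, apply symmetries, and pass to a subsequence. This gives global solutions $u_n$, with values in $\K$, such that
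\[
u_n(0)\to\phi\in\K_1,\qquad\tau(u_n(0))=1,\qquad\tau(u_n(t))\leq1+|t|/n.
\]
For $|s|\leq T$, \eqref{slow} with $t=0$ and $\eps=1/(2T)$ gives $\tau(u_n(s))\gtrsim_T1$. So $u_n$ is bounded in $Z([-T,T])$ by Lemma~\ref{L:small}(a).

Lemma~\ref{L:split} and a diagonal argument now produce a global solution $v$ with $v(0)=\phi$ and $u_n(t)\wto v(t)$ for all $t$. By Lemma~\ref{L:small}(b), $v(t)\neq0$. By (K2), $v(t)\in\K$ and $\tau(v(t))\leq1$. Thus each $v(t)$ is an element of $\K_1$ dilated by a factor at most $1$. As $\K_1$ is compact modulo translations, $v$ is localized. Finally, $\|\nabla v(t)\|_2^2\leq E_c<\|\nabla W\|_2^2$.
\end{proof}

\section{Finite mass}\label{S:mass}

In this section we prove Theorem~\ref{T:mass}. Let $u$ be a localized solution. Constants may depend on $u$, but never on $t$ or on $h\in\R^d$. Put
\[
w:=\delta_hu,\qquad G:=\delta_hF(u),\qquad V:=|u|^p+|u(\cdot+h)|^p.
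\]
Then $iw_t+\Delta w=G$, and
\begin{equation}\label{wbounds}
|G|\lesssim V|w|,\qquad\|w(t)\|_2\lesssim|h|,\qquad\|\nabla w(t)\|_2+\|w(t)\|_{2^*}\lesssim1.
\end{equation}
Since $u(t)\in L^{2^*}$, we also have $w(t)\to-u(t)$ in $L^2_\loc$ as $|h|\to\infty$.

We first record that $w$ has no free part (cf.\ \cite[\S6]{TVZ}). For $\psi\in C_c^\infty$, split $\nabla u(T)$ at $|x-y(T,R)|=R$ and use \eqref{loc} and \eqref{dispersive}:
\[
|\langle\nabla u(T),e^{iT\Delta}\psi\rangle|\lesssim_\psi R^{\frac d2}|T|^{-\frac d2}+\omega(R)^{\frac12}.
\]
Thus $e^{-iT\Delta}u(T)\wto0$ in $\dot H^1$ as $T\to\pm\infty$. Applying $\delta_h$ to \eqref{duhamel}, we get for every $t_0$ and for either sign
\begin{equation}\label{nowaste}
w(t_0)=\lim_{T\to\pm\infty}i\int_0^Te^{-it\Delta}G(t_0+t)\,dt\qquad\text{weakly in }L^2.
\end{equation}

\begin{proposition}[Decay]\label{P:decay}
We have $u\in L^\infty_tL^c_x$ for all $c<2^*$ sufficiently close to $2^*$.
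\end{proposition}

\begin{proof}
Fix $q$ and $r$ as in Lemma~\ref{L:weak}, and let $A_h:=\sup_t\|w(t)\|_{q,\infty}$. This is finite by \eqref{wbounds}, because $2<q<2^*$. Testing \eqref{nowaste} against $\psi$ with $|\psi|\leq1_\Omega$, Lemma~\ref{L:weak} gives
\[
A_h\lesssim\sup_t\|V(t)w(t)\|_{r,\infty}.
\]
By \eqref{loc}, at each time we can write $V=V_1+V_2$, where $\|V_1\|_{d/2}\leq2\omega(R)^{2/d}$, $\|V_2\|_{d/2}\lesssim1$, and $V_2$ is supported in two balls of radius $R$. H\"older's inequality for weak spaces gives $\|V_1w\|_{r,\infty}\lesssim\omega(R)^{2/d}A_h$. Since $r<2_*$,
\[
\|V_2w\|_r\lesssim_R\|V_2w\|_{2_*}\leq\|V_2\|_{d/2}\|w\|_{2^*}\lesssim1.
\]
Therefore $A_h\leq C\omega(R)^{2/d}A_h+C_R$. Fixing $R$ large, we obtain $A_h\lesssim1$. Letting $|h|\to\infty$ yields $\sup_t\|u(t)\|_{q,\infty}\lesssim1$. Interpolation with $L^{2^*}$ gives the claim for $q<c<2^*$.
\end{proof}

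\begin{proof}[Proof of Theorem~\ref{T:mass}]
Because $2^*/p=d/2>2$, Proposition~\ref{P:decay} provides an exponent $a$ with
\[
2<a<\tfrac d2\qquad\text{and}\qquad\sup_t\|V(t)\|_a\lesssim1.
\]
This is the essential use of $d\geq5$. Let $\frac1b=\frac12+\frac1a$ and $\sigma=\frac da>2$. Put $B_h:=\sup_t\|w(t)\|_2$, which is finite by \eqref{wbounds}. Then $\|G(t)\|_b\lesssim B_h$.

Let $\mu>0$. In $\|e^{\mu\Delta}w(t_0)\|_2^2=\langle e^{2\mu\Delta}w(t_0),w(t_0)\rangle$, substitute \eqref{nowaste} with $T\to+\infty$ in the first slot and with $T\to-\infty$ in the second. By \eqref{dispersive},
\begin{equation}\label{double}
\begin{aligned}
\|e^{\mu\Delta}w(t_0)\|_2^2&\leq\int_0^\infty\!\!\int_0^\infty\bigl|\bigl\langle e^{(2\mu-i(t+s))\Delta}G(t_0+t),\,G(t_0-s)\bigr\rangle\bigr|\,dt\,ds\\
&\lesssim B_h^2\int_0^\infty\!\!\int_0^\infty(\mu+t+s)^{-\sigma}\,dt\,ds\lesssim\mu^{2-\sigma}B_h^2.
\end{aligned}
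\end{equation}
On the other hand, $\|w-e^{\mu\Delta}w\|_2\leq\mu^{1/2}\|\nabla w\|_2\lesssim\mu^{1/2}$ by Plancherel's theorem. Hence
\[
B_h\lesssim\mu^{1-\frac\sigma2}B_h+\mu^{\frac12}.
\]
Fixing $\mu$ large, we obtain $B_h\lesssim1$. Consequently $w(t)\wto-u(t)$ in $L^2$ as $|h|\to\infty$, and \eqref{double} yields
\begin{equation}\label{low}
\|u(t)\|_2\lesssim1,\qquad\|e^{\mu\Delta}u(t)\|_2\lesssim\mu^{1-\frac\sigma2}\qquad(t\in\R,\ \mu>0).
\end{equation}

It remains to localize the mass. If $\gamma_\mu$ is the heat kernel, then
\[
u=e^{\mu\Delta}u-\int\gamma_\mu(h)\,\delta_hu\,dh.
\]
Let $D=\{x:|x-y(t,R)|>2R\}$. For $|h|\leq R$ we have $\|\delta_hu\|_{L^2(D)}\leq|h|\omega(R)^{1/2}$ by \eqref{loc}. For $|h|>R$ we have $\|\delta_hu\|_2\lesssim|h|\leq|h|^2/R$. Together with \eqref{low}, this gives
\[
\|u(t)\|_{L^2(D)}\lesssim\mu^{1-\frac\sigma2}+\mu^{\frac12}\omega(R)^{\frac12}+\mu R^{-1}.
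\]
Choose first $\mu$ and then $R$ large.
\end{proof}

\section{The soliton}\label{S:soliton}

\begin{proof}[Proof of Theorem~\ref{T:soliton}]
Suppose that $u\not\equiv0$. By Theorem~\ref{T:mass} and \eqref{localmass}, the mass $M:=\|u(t)\|_2^2$ is finite, positive, and constant. In particular, $u\in C(\R;H^1)$.

Let $\mathbf e:=|u|^2+|\nabla u|^2+|u|^{2^*}$, which is bounded in $L^\infty_tL^1_x$. Two points more than $R$ apart cannot both lie in a ball of radius $R/2$. Theorem~\ref{T:mass} therefore gives
\begin{equation}\label{tight}
\sup_t\iint_{|x-y|>R}\mathbf e(t,x)\,\mathbf e(t,y)\,dx\,dy\to0\qquad\text{as }R\to\infty.
\end{equation}

Put $a(z):=z\,\chi(z/R)$ and
\[
\mathcal V_R(t):=\iint a(x-y)\cdot j(t,x)\,\rho(t,y)\,dx\,dy,\qquad\text{so that}\quad|\mathcal V_R(t)|\lesssim_uR.
\]
The functions $\rho$, $j$, and $\mathbf T$ are continuous in time with values in $L^1$, and $a\in C_c^\infty$. So \eqref{laws} allows us to differentiate:
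\begin{align*}
\mathcal V_R'(t)&=\iint(\partial_la_k)(x-y)\bigl[\mathbf T_{kl}(x)\rho(y)-2j_k(x)j_l(y)\bigr]\,dx\,dy\\
&\quad-\tfrac12\iint(\Delta\partial_ka_k)(x-y)\,\rho(x)\rho(y)\,dx\,dy.
\end{align*}
The second integral is $O(R^{-2}M^2)$. In the first, the bracket is $O(\mathbf e(x)\mathbf e(y))$, while $\partial_la_k$ is bounded uniformly in $R$ and equals $\delta_{kl}$ for $|x-y|\leq R$. Let $P(t):=\int j\,dx$. By \eqref{tight}, as $R\to\infty$ and uniformly in $t$,
\begin{equation}\label{virial}
\mathcal V_R'(t)=2M\bigl(\|\nabla u\|_2^2-M^{-1}|P|^2-\|u\|_{2^*}^{2^*}\bigr)+o(1).
\end{equation}

At a fixed time, let $\tilde u:=e^{-ix\cdot P/M}u$. Then $|\tilde u|=|u|$ and
\[
\|\nabla\tilde u\|_2^2=\|\nabla u\|_2^2-M^{-1}|P|^2\leq\sup_t\|\nabla u(t)\|_2^2<\|\nabla W\|_2^2.
\]
Applying \eqref{sobolev} to $\tilde u$, we see that the expression in parentheses in \eqref{virial} equals
\[
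\|\nabla\tilde u\|_2^2-\|\tilde u\|_{2^*}^{2^*}\gtrsim_u\|\nabla\tilde u\|_2^2\gtrsim\|u(t)\|_{2^*}^2.
\]
By Theorem~\ref{T:mass}, at each time half of the mass lies in a ball of a fixed radius $R_0$. H\"older's inequality then gives $\|u(t)\|_{2^*}^2\gtrsim R_0^{-2}M$.

Thus, for a sufficiently large fixed $R$, the derivative $\mathcal V_R'$ is bounded below on $\R$ by a positive constant. This is impossible, since $\mathcal V_R$ is bounded.
\end{proof}

Theorems~\ref{T:reduct} and~\ref{T:soliton} together prove Theorem~\ref{T:main}.

\end{document}
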